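\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}

\title{Hyperbolic 5-manifolds that fiber over $S^1$ in almost every way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct cusped hyperbolic 5-manifolds with arbitrarily large first Betti number and determine all their fibered classes: these are the integral classes that avoid the coordinate hyperplanes. We also find a fibering hyperbolic 5-manifold whose fibered classes miss an open cone.
\end{abstract}

\maketitle

\section*{Introduction}
Thurston showed that the fibrations of a hyperbolic 3-manifold over the circle are organised by a polytope, the unit ball of his norm: the fibered classes fill the cones over some of its open facets \cite{Th}. The best case is when every facet is fibered, as happens for the complement of the Borromean rings.

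In higher dimension it is already hard to find one fibration. Italiano, Martelli, and Migliorini proved that some cusped hyperbolic 5-manifolds fiber \cite[Theorem 1]{IMM}. Martelli gave a second proof by means of a pseudo-Anosov monodromy \cite{Ma}, and Guo found fibering 7-manifolds in infinitely many commensurability classes \cite{Guo}. See \cite{Ki} for a survey. To our knowledge, the set of all fibered classes has not been determined for any fibering hyperbolic manifold of dimension $\geq 5$ with $b_1\geq 2$.

All hyperbolic manifolds below are complete and orientable, and the cusped ones have finite volume. A cusped $M$ is the interior of a compact manifold $\bar M$. A class in $H^1(M,\Z)$ is \emph{fibered} if it is represented by a smooth fibration $\bar M\to S^1$, whose fiber may be disconnected. Our main result says that in dimension 5 fibering can be the rule, however large the cohomology.

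\begin{teo}\label{main:teo}
For every $n\geq 1$ there is a cusped hyperbolic 5-manifold $M_n$ with $b_1(M_n)=8n+1$, and a basis $\varphi_0,\ldots,\varphi_{8n}$ of $H^1(M_n,\Q)$, such that an integral class $\sum a_i\varphi_i$ is fibered if and only if $a_i\neq 0$ for all $i$. The fiber $F$ has
$$\chi(F)=4\big(|a_0|+\cdots+|a_{8n}|\big).$$
\end{teo}

Let $U(M)\subset H^1(M,\R)$ be the largest open cone whose integral points are all fibered. The volume of $M_n$ is proportional to $n$, so we get the following.

\begin{cor}
The set $U(M_n)$ is the cone over all the open facets of a cross-polytope. It is dense, and the number $2^{8n+1}$ of its components grows exponentially with the volume.
\end{cor}

Density is not automatic.

\begin{teo}\label{nondense:teo}
There is a cusped hyperbolic 5-manifold $X$ with $b_1(X)=6$ such that $U(X)$ is neither empty nor dense.
\end{teo}

These theorems solve a problem posed in \cite[Section 4]{IMM}, which asks for the set $U$ of some fibering hyperbolic 5-manifold, and for examples where $U$ is dense and where it is not. The closest earlier result that we know concerns perfect circle-valued Morse functions in dimension 4 and is due to Battista and Martelli \cite{BM}. We do not reach any new dimension, and all our manifolds are commensurable with those of \cite{IMM}.

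The proof of Theorem \ref{main:teo} uses no computer and does not rely on the known fibrations. It borrows from \cite{JNW,BM,IMM} the idea of co-orienting the facets of a coloured right-angled polyhedron. Our polyhedron is periodic, so it carries a linear height function. This function is critical only along some 3-dimensional faces and some squares in the cusps, and the co-orientations need to be checked only there.

\subsection*{Structure of the paper}
Section \ref{manifolds:section} defines $M_n$ and computes its first cohomology. The fibrations are built in Section \ref{fibrations:section}, where Theorem \ref{main:teo} is proved. Theorem \ref{nondense:teo} is proved in Section \ref{nondense:section}, and Section \ref{further:section} lists what remains open.

\section{The manifolds}\label{manifolds:section}

\subsection{The polyhedron $P$}
Consider the lattice
$$L=\Z^4\cup\big(\Z^4+(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big),$$
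which is similar to $D_4$. Its Voronoi cells are 24-cells. Its Delaunay cells are regular cross-polytopes of radius $1/\sqrt2$, centered at the points that have two coordinates in $\Z$ and two in $\Z+\frac12$, see \cite{CS}.

In the half-space model $\Hy^5=\{(x,z)\in\R^4\times\R_{>0}\}$ we set
$$\rho_v=|x-v|^2+z^2-\tfrac12,\qquad P=\{\rho_v\geq0 \text{ for all } v\in L\}.$$
Squared distances in $L$ are integers, so two of the hemispheres $\rho_v=0$ are orthogonal if their centers are at distance 1, and disjoint in $\Hy^5$ otherwise. Therefore $P$ is a right-angled polyhedron with one facet for each $v\in L$. Its boundary projects to the Voronoi tessellation. Its ideal vertices are $\infty$ and the centers of the cross-polytopes. Its proper faces correspond to the proper faces $\sigma\subset L$ of the cross-polytopes, which we call \emph{simplices}.

We think of $x_4$ as a height. The points of $L$ at a given height form a \emph{layer}, which is a translate of $\Z^3$. The cross-polytope centered at an ideal vertex $o$ is the join of a \emph{horizontal square} and a \emph{vertical square}, with vertices
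$$o+\tfrac12(\pm e_i\pm e_j)\qquad\text{and}\qquad o+\tfrac12(\pm e_k\pm e_4)$$
respectively, where $\{i,j,k\}=\{1,2,3\}$. The vertical square has two horizontal and two vertical edges. The cross-polytope has no other vertical edge.

\subsection{The manifold $M_n$}
We colour the points of $\Z^4$ with 1 or 2, and the other points of $L$ with 3 or 4, according to whether the sum of their coordinates is even or odd. The colours are the cosets of a sublattice, and adjacent facets have distinct colours. The unit vectors in each non-trivial coset form an orthonormal basis together with its opposite. Hence the points having one of two given colours form a cubic grid, and in particular they span a connected graph.

Take copies $P_\lambda$ of $P$ indexed by $\lambda\in\Z_2^4$, and glue $P_\lambda$ to $P_{\lambda+e_c}$ by the identity along all the facets of colour $c$. The result is a connected hyperbolic manifold $\tilde M$.

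Let $T$ be the group of translations by the integral vectors $t=(t_1,t_2,t_3,0)$ with even sum, and set
$$r(x)=(-x_1,-x_2,x_3,x_4),\qquad \tau(x)=(x_1,-x_2,-x_3,x_4+2n).$$
The groups $A_0=T\rtimes\langle r\rangle$ and $A=A_0\rtimes\langle\tau\rangle$ preserve $P$ and its colouring, and $A$ is cocompact in $\R^4$. The formulas
$$\mu(t)=(t_1,t_2,t_1,t_2),\qquad \mu(r)=(0,0,1,1),\qquad \mu(\tau)=0$$
define a homomorphism $\mu\colon A\to\Z_2^4$. We let $A$ act on $\tilde M$ by $g(p,\lambda)=(gp,\lambda+\mu(g))$.

\begin{prop}
The quotient $M_n=\tilde M/A$ is a cusped orientable hyperbolic manifold, with volume proportional to $n$.
\end{prop}
\begin{proof}
The action is proper. A non-trivial element $g\in A$ of finite order is a half-turn about a plane $x_1=t_1/2$, $x_2=t_2/2$ with $t_1+t_2$ even. If $t_1,t_2$ are even, its fixed set meets only facets of colours 1 and 2, while $\mu(g)=(0,0,1,1)$. If they are odd, it meets only facets of colours 3 and 4, while $\mu(g)=(1,1,0,0)$. In both cases $g$ fixes no point of $\tilde M$.

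Every $g\in A$ preserves the orientation of $P$, and $\mu(g)$ has even sum, so $M_n$ is orientable. Finally, $A$ has covolume $2n$ in $\R^4$.
\end{proof}

\subsection{Weights}
A \emph{weight} is a function $w\colon L\to\R$ such that
$$w(gv)=(-1)^{\mu_c(g)}w(v)$$
for every $g\in A$ and every $v$ of colour $c$. A \emph{sheet} is the set of points of one colour in one layer, that is a $T$-orbit in $L$. On a sheet, the functions that obey the rule for all $g\in A_0$ are precisely the multiples of
\begin{equation}\label{signs:eqn}
(-1)^{\lfloor v_1\rfloor}\ \text{ for the colours } 1,3,\qquad
(-1)^{\lfloor v_2\rfloor}\ \text{ for the colours } 2,4.
\end{equation}
The group $\langle\tau\rangle$ permutes the sheets freely, with $8n$ orbits. So the weights have a basis $w_1,\ldots,w_{8n}$, where $w_i$ equals $\pm1$ on one $A$-orbit in $L$ and vanishes elsewhere.

A weight $w$ determines a class in $H^1(M_n,\R)$: a path that leaves $P_\lambda$ through a facet $v$ of colour $c$ gains
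$$w_\lambda(v)=(-1)^{\lambda_c}w(v).$$
This number changes sign when we cross $v$, is unchanged when we cross a facet adjacent to $v$, and is $A$-invariant. So the class is well defined.

Let $\varphi_i$ be the class of $w_i$. It is dual to a totally geodesic hypersurface $\Sigma_i\subset M_n$. Let $\varphi_0$ be the class of the map $x_4/2n\colon M_n\to\R/\Z$.

\begin{prop}\label{basis:prop}
The classes $\varphi_0,\ldots,\varphi_{8n}$ form a basis of $H^1(M_n,\R)$.
\end{prop}
\begin{proof}
As in \cite{CP}, we decompose the cochains under the action of $\Z_2^4$. Characters correspond to sets $S$ of colours. Let $P_S$ be the union of the facets with colour in $S$, and let $\R_S$ be $\R$ with $g\in A$ acting as $\prod_{c\in S}(-1)^{\mu_c(g)}$. The summand of $H^1(M_n,\R)$ indexed by $S$ is the equivariant cohomology $H^1_A(P,P_S;\R_S)$.

For $S=\emptyset$ this is $H^1(A,\R)$, the space of linear forms on $\R^4$ preserved by the linear parts of $r$ and $\tau$. It is spanned by $\varphi_0$.

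For $S\neq\emptyset$ we use the exact sequence, with coefficients in $\R_S$,
$$H^0(A)\longrightarrow H^0_A(P_S)\longrightarrow H^1_A(P,P_S)\longrightarrow H^1(A)\longrightarrow H^1_A(P_S).$$
If $|S|\geq2$ then $P_S$ is connected. So the first arrow is bijective, the last is injective, and the summand vanishes. If $|S|=1$, some translation acts non-trivially on $\R_S$, and hence $H^*(A;\R_S)=0$. The summand is then $H^0_A(P_S;\R_S)$. Facets of the same colour are disjoint, so this is the space of weights supported on that colour.
\end{proof}

\section{The fibrations}\label{fibrations:section}
We fix an integral class $\varphi=\sum a_i\varphi_i$ with all $a_i\neq0$, and write $w=\sum_{i\geq1}a_iw_i$. This weight vanishes nowhere.

A piecewise-linear map to the circle is \emph{regular} at a point if the point has a piecewise-linear product neighbourhood $B\times(-1,1)$, with $B$ a ball or a half-ball, where the map is strictly increasing in the last coordinate. On a compact manifold, an everywhere regular map is a proper piecewise-linear submersion, and hence a fibration \cite[Essay II]{KS}. In dimension 5 such a fibration can be smoothed \cite{HM,Mu}, as in the proof of \cite[Theorem 8]{IMM}. So it suffices to represent $\varphi$ by an everywhere regular map.

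\subsection{Linear coordinates}
We use the coordinates $(x,q)$ with $q=|x|^2+z^2$. They give a projective model of $\Hy^5$ in which $A$ acts affinely. The functions $\rho_v$ are affine, and so is $R_o=|x-o|^2+z^2$ for every ideal vertex $o\neq\infty$.

Given $V,m\in\R^4$, let $V^m$ be the constant vector field $(V,2\langle V,m\rangle)$. Then
\begin{equation}\label{derivative:eqn}
d\rho_v(V^m)=-2\langle V,v-m\rangle,\qquad dR_o(V^m)=-2\langle V,o-m\rangle.
\end{equation}

Fix a small $\delta>0$. Let $\bar P\subset P$ be defined by $\min_v\rho_v\leq1$ and $R_o\geq\delta$ for all $o$. Each $o$ is replaced by a 4-cube, dual to its cross-polytope. The copies of $\bar P$ form a compact piecewise-linear model of $\bar M_n$.

Let $\eta>0$ be much smaller than $\delta$. For every $p\in\bar P$ the set
$$\sigma(p)=\{v\in L : \rho_v(p)\leq\eta\}$$
is empty or a simplex. If $R_o(p)=\delta$, it lies in the cross-polytope of $o$. The functions $\rho_v$ with $v\in\sigma(p)$, together with $R_o$ in the latter case, are part of an affine coordinate system.

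\subsection{A first map}
On $\bar P_\lambda$ we consider
$$f_0=\frac{a_0}{2n}\,x_4+\sum_{v\in L}\frac{w_\lambda(v)}2\max\Big(0,1-\frac{\rho_v}\eta\Big).$$
We call the terms of the sum \emph{collar terms}. On a facet shared by two copies of $\bar P$ the two expressions differ by the constant $w_\lambda(v)$. So after adding constants they define a piecewise-linear map $f_0\colon\bar M_n\to\R/\Z$ in the class $\varphi$.

The following subsets of $\bar P_\lambda\cap\{\text{all }\rho_v\geq\eta\}$ will be called \emph{critical faces}:
\begin{enumerate}
\item the truncated octahedra $\{\rho_v=\rho_{v'}=\eta\}$, where $vv'$ is a vertical edge;
\item the squares $\{R_o=\delta,\ \rho_v=\rho_{v'}=\eta\}$, where $vv'$ is a horizontal edge of the vertical square of $o$.
\end{enumerate}
A simplex of a cross-polytope contains at most one edge of its vertical square, so the critical faces are pairwise disjoint. They are compact and convex, and $A$ acts freely, so they embed in $\bar M_n$.

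\begin{lemma}\label{away:lemma}
If $\eta$ is small, $f_0$ is regular outside the critical faces. This remains true after adding any piecewise-linear function with sufficiently small Lipschitz constant.
\end{lemma}
\begin{proof}
Suppose that $\rho_v(p)<\eta$ for some $v$. We use the affine coordinates above, extending $\rho_u$ as an odd function across each facet $u$ that contains $p$. Along the coordinate $\rho_v$ the collar term of $v$ has slope $\pm w(v)/2\eta$, with the same sign on both sides of the facet. The other collar terms are constant, and the slope of $x_4$ is bounded independently of $\eta$. So $f_0$ is regular at $p$.

Near the boundary $\min_v\rho_v=1$ there are no collar terms, and $x_4$ is one of the piecewise-linear coordinates $(x,\min_v\rho_v)$.

At the remaining points it suffices to find a field $V^m$ with $V_4\neq0$ that preserves $\rho_v$ for all $v\in\sigma(p)$, and is tangent to the boundary if $p$ lies there.

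Let $p$ be an interior point. Then $\sigma(p)$ has no vertical edge, so it lies in a tetrahedron spanned by two horizontal edges. The hyperplane of this tetrahedron is not vertical. We take $V$ normal to it and $m$ on it.

Let $R_o(p)=\delta$. Then $\sigma(p)$ contains at most one vertex of the vertical square of $o$. We take $m=o$ and $V$ along a diagonal of this square that avoids $\sigma(p)$.

Up to the action of $A$ we have used finitely many directions, so the rate of increase has a positive lower bound. This gives the second assertion.
\end{proof}

\subsection{The critical faces}
The signs (\ref{signs:eqn}) were chosen for the next lemma. The sizes of the $a_i$ play no role in it.

\begin{lemma}\label{critical:lemma}
For every critical face $Y\subset\bar P_\lambda$ there is a linear function $g(x)$ with the following property. For each $p\in Y$ there is a field $V^m$, tangent to the boundary if $p$ lies there, such that $V_4=0$, $g(V)>0$, and all collar terms are non-decreasing along $V^m$ near $p$.
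\end{lemma}
\begin{proof}
By (\ref{derivative:eqn}) the last condition holds if
\begin{equation}\label{monotone:eqn}
w_\lambda(v)\,\langle V,v-m\rangle\geq0\qquad\text{for all } v\in\sigma(p).
\end{equation}

Let $Y$ be a square at $o$. One of the coordinates $x_1,x_2$ varies on the horizontal square of $o$, and the diagonals of this square carry the two colours of its layer. By (\ref{signs:eqn}) there is a diagonal $o\pm V$ with $w_\lambda(o+V)>0>w_\lambda(o-V)$. The other three axes of the cross-polytope are orthogonal to $V$. So $V^o$ and $g=\langle V,\cdot\rangle$ work.

Let $Y$ be an octahedron, and let $m$ be the midpoint of its vertical edge. Every horizontal $V$ satisfies (\ref{monotone:eqn}) at the endpoints of this edge. The other elements of $\sigma(p)$ are vertices $m+\nu/2$ of a cube, with $\nu=(\pm1,\pm1,\pm1,0)$. By (\ref{signs:eqn}) there are $s_1,s_2\in\{\pm1\}$ such that $w_\lambda(m+\nu/2)$ has the sign of $s_1\nu_1$ on the first colour of the cube, and that of $s_2\nu_2$ on the second. We set
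$$g=s_1x_1+s_2x_2.$$
The vector $V=(s_1,s_2,0,0)$ satisfies (\ref{monotone:eqn}), because $s_1\nu_1+s_2\nu_2$ either vanishes or has the sign of both its summands. This settles the interior points.

The octahedron meets the boundary at the ideal vertices $o=m\pm e_k/2$ with $k=1,2,3$, and there $V^m$ is tangent to the boundary when $V_k=0$. For $k=3$ we keep the same $V$. For $k=1$ only four vertices of the cube matter, and they share the value of $\nu_1$. Two of them have the second colour, and have $(\nu_2,\nu_3)=\pm(s_2,s)$ for some sign $s$. The vector $V=(0,s_2,s,0)$ satisfies (\ref{monotone:eqn}) strictly at these two and with equality at the other two, and $g(V)=1$. The case $k=2$ is symmetric.
\end{proof}

\begin{prop}\label{fibered:prop}
The class $\varphi$ is fibered.
\end{prop}
\begin{proof}
Choose a piecewise-linear $h\colon\bar M_n\to\R$ that agrees near each critical face with the function $g$ of Lemma \ref{critical:lemma}. The map $f_\epsilon=f_0+\epsilon h$ is regular on the critical faces for all $\epsilon>0$. If $\epsilon$ is small, it is regular elsewhere by Lemma \ref{away:lemma}.
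\end{proof}

\subsection{The Euler characteristic of the fiber}

\begin{prop}\label{chi:prop}
The fiber $F$ of $\varphi$ has $\chi(F)=4\sum|a_i|$.
\end{prop}
\begin{proof}
Let $f$ be affine on the cells $c$ of a subdivision of $\bar M_n$ into convex polytopes, and let $\ell_f(c)$ be the difference between the maximum and the minimum of a real lift of $f|_c$. Counting the cells of a generic level set gives
$$E(f):=\sum_c(-1)^{\dim c-1}\ell_f(c)=\int_{\R/\Z}\chi\big(f^{-1}(t)\big)\,dt.$$
Hence $\chi(F)=E(f_\epsilon)$, and letting $\epsilon\to0$ we get $\chi(F)=E(f_0)$.

Cut $\bar P$ along the hyperplanes $\rho_v=\eta$. The piece that lies along the face dual to $\sigma$ is combinatorially the product of this face with $[0,\eta]^\sigma$. Each collar term depends only on its own factor, and $x_4$ depends only on the first factor up to an error $O(\eta)$. So on each cell $\ell_{f_0}$ is the sum of the variations of the summands of $f_0$, up to $O(\eta)$. The number of cells in these pieces is independent of $\eta$, and so is $\chi(F)$. Letting $\eta\to0$ we find
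$$\chi(F)=\sum_{i=0}^{8n}|a_i|\,\chi(\Sigma_i),$$
where $\Sigma_0$ is a generic level of $x_4$.

A facet of $P$ is an ideal right-angled 24-cell, with orbifold Euler characteristic $1-\frac{24}2+\frac{96}4-\frac{96}8=1$. It appears 8 times in $\tilde M$ and its stabiliser in $A$ has order 2. So $\chi(\Sigma_i)=4$ for $i\geq1$.

A generic level of $x_4$ meets the faces dual to the simplices contained in two consecutive layers. For each unit cube of $\R^3$ there are 2 vertices, 14 edges, 24 triangles, and 12 tetrahedra. Since $A_0$ has covolume 1 in $\R^3$, we get
$$\chi(\Sigma_0)=16\Big(-\frac22+\frac{14}4-\frac{24}8+\frac{12}{16}\Big)=4.$$
\end{proof}

\subsection{The classes that do not fiber}
The following fact is standard \cite{Th}.

\begin{lemma}\label{linear:lemma}
A fibered class of a compact oriented manifold $W$ lies in an open cone where all integral classes are fibered and the Euler characteristic of the fiber is a linear function.
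\end{lemma}
\begin{proof}
Pick a vector field $\xi$ transverse to the fibers and tangent to $\partial W$. The classes in an open cone are represented by closed forms that are positive on $\xi$, and the integral ones give fibrations. The tangent bundle of their fibers is the restriction of $TW/\xi$. So $\chi(F)$ is the value on $[F]$ of the Euler class of $TW/\xi$, relative to the outward normal.
\end{proof}

The function $4\sum|a_i|$ is not linear near any point with a vanishing coordinate. By Lemma \ref{linear:lemma} and Proposition \ref{chi:prop}, no such class is fibered. Together with Propositions \ref{basis:prop} and \ref{fibered:prop}, this proves Theorem \ref{main:teo}.

\section{A non-dense example}\label{nondense:section}
We now prove Theorem \ref{nondense:teo}. The idea is to compute in two ways the limit of $\chi(F)$ along fibered classes that approach a particular class $\alpha$. Theorem \ref{main:teo} says that it is positive, while Smith theory says that it is zero.

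\subsection{The polytope $P^5$}
We recall what we need from \cite[Section 1]{IMM}. The right-angled polytope $P^5$ has 16 facets, indexed by the even sign vectors in $\{\pm1\}^5$. Two facets are adjacent when they differ in two signs, and the isometries of $P^5$ act transitively on the non-adjacent pairs. The facets are divided into four quartets
$$Q_u=\{x_u^+,x_u^-,y_u^+,y_u^-\},\qquad u=0,1,2,3,$$
where the letter $x$ or $y$ records the fifth sign. The eight pairs $x_u^\pm$ and $y_u^\pm$ are the colours of the manifold $M^5$ of \cite{IMM}. Two facets with the same letter are adjacent unless they lie in the same quartet. For $s,t\in\{\pm\}$, the facets $x_u^s$ and $y_v^t$ are adjacent when $st=h_{uv}$, where $(h_{uv})$ is a Hadamard matrix with $h_{uu}=1$.

The ridges $x_u^s\cap y_u^s$ are called \emph{bad}. They are pairwise disjoint \cite[proof of Proposition 12]{IMM}, which means that $h_{uv}=-h_{vu}$ for $u\neq v$. After relabelling we may therefore suppose that
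$$h_{10}=h_{20}=h_{30}=h_{12}=h_{23}=h_{31}=1.$$

Two non-adjacent facets give a retraction of the reflection group of $P^5$ onto an infinite dihedral group. On any finite cover where the parity of the number of crossings of these two facets is well defined, we get a cohomology class up to sign. We call it the class of the pair.

\begin{lemma}\label{pair:lemma}
The orbifold $P^5$ and $M_1$ have a common finite cover on which the class of the pair $x_0^\pm$ is the pull-back of a non-zero class of $M_1$.
\end{lemma}
\begin{proof}
Consider the cube in $\R^4$ with a vertex at $(0,\frac12,\frac12,0)$ and sides $\frac12(e_2\pm e_3)$, $\frac12(e_1\pm e_4)$. Alternate vertices of the cube lie in $L$, and the reflections in its facets preserve $L$. The part of $P$ above the cube is a right-angled polytope bounded by 8 vertical hyperplanes and 8 hemispheres. It has the adjacency graph of $P^5$, so it is isometric to $P^5$ by Mostow rigidity.

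Two of the hemispheres have colour 1, namely those centered at $(0,1,1,0)$ and $(1,1,0,0)$. Their orbits under the vertical reflections are the points of colour 1 with $v_1+v_4$ even and odd, respectively. So the class of this pair is given by the weight that equals $(-1)^{v_1+v_4}$ on the colour 1 and vanishes elsewhere. An isometry of $P^5$ sends this pair to $x_0^\pm$.
\end{proof}

\subsection{The manifold $X$}
Let $p,q,m_1,m_2,m_3,e$ be a basis of $\Z_2^6$. We label the facets of $P^5$ by
$$x_0^\pm\mapsto p,\qquad y_0^\pm\mapsto q,\qquad x_u^\pm\mapsto m_u+e,\qquad y_u^\pm\mapsto m_u\qquad(u=1,2,3).$$
A \emph{clique} is a set of pairwise adjacent facets. It contains at most one pair $x_u^s,y_u^s$, so its labels are independent. The labelling therefore defines a manifold $X$, made of 64 copies of $P^5$. It is orientable because some linear form equals 1 on all the labels. It retracts onto the dual cube complex $C$, which has one cube for each clique and each coset of the span of its labels.

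The manifold $M^5$ covers $X$. The piecewise-linear map of \cite[Theorem 13]{IMM} depends only on the parity of the crossings of each quartet, so it descends to $X$ with the same ascending and descending links. Hence $X$ fibers. For the same reason the 3-manifolds above the bad ridges fiber \cite[Proposition 15]{IMM}.

By \cite{CP}, the number $b_1(X)$ is the sum of the reduced Betti numbers $\tilde b_0$ of the graphs spanned by the sets of facets on which a non-zero linear form on $\Z_2^6$ equals 1. Six of these sets have two components: the pairs $x_0^\pm$, $y_0^\pm$ and the four quartets. Each of the others contains a square $\{x_u^\pm,x_v^\pm\}$ or $\{y_u^\pm,y_v^\pm\}$. Every facet has a neighbour in such a square, so these sets are connected. Thus $b_1(X)=6$.

Let $\alpha\in H^1(X,\Z)$ be the class of the pair $x_0^\pm$. It vanishes on every subcomplex of $C$ that involves at most one of these two facets.

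\subsection{The degree function}
Let $H$ be a finitely generated free abelian group, and $D$ a finite complex of free $\F_2[H]$-modules. We say that $D$ is \emph{acyclic} if it is so over the field of fractions. In that case its torsion is an alternating product of non-zero minors of the boundary maps \cite{Tu}. For $\varphi\colon H\to\R$, let $N_D(\varphi)$ be the corresponding alternating sum of the widths, measured by $\varphi$, of the Newton polytopes of these minors. This function is continuous and positively homogeneous.

If $\varphi$ is integral and avoids finitely many hyperplanes, no cancellation occurs when we specialise the minors to $\F_2[t^{\pm1}]$. Torsion is also the alternating product of the orders of the homology modules \cite{Tu}. So, with the appropriate overall sign, $N_D(\varphi)$ is the Euler characteristic over $\F_2$ of the homology of $D\otimes_\varphi\F_2[t^{\pm1}]$. We will use three properties.
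\begin{enumerate}
\item The function $N_D$ is invariant under quasi-isomorphisms and additive in short exact sequences.
\item If $D$ is induced from a subgroup on which $\varphi$ vanishes, then $N_D(\varphi)=0$.
\item If $W$ is an oriented manifold that fibers, the chain complex of its maximal free abelian cover is acyclic, and $N_W(\varphi)=\chi(F)$ for every fibered class $\varphi$.
\end{enumerate}
The first holds for generic $\varphi$ and then by continuity. The second is clear from the definition. In the third, acyclicity holds because it does after specialising along a fibered class. The equality holds for generic fibered classes, and then for all of them by Lemma \ref{linear:lemma}.

\begin{prop}\label{zero:prop}
We have $N_X(\alpha)=0$.
\end{prop}
\begin{proof}
Let $G$ be the square complex defined by the quartet $Q_0$ with the labels $p,q$. It has 4 vertices, 8 edges, 2 squares, and $H_1(G)=\Z^3$. For $u=1,2,3$ let $T_u$ be a circle with two vertices and two edges, marked $+$ and $-$. We set $K=G\times T_1\times T_2\times T_3$ and $H=H_1(K)=\Z^6$.

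Let $\iota$ be the deck involution $e$ of $C$. It rotates the squares dual to the bad ridges of $Q_1,Q_2,Q_3$ by a half-turn, and it preserves only the cubes that contain such a square. Its fixed set $Y$ is a spine of the 3-manifolds above these ridges. In the quotient $Z=C/\iota$ these squares become bigons.

There is a cellular map $\pi\colon Z\to K$ that sends the edges dual to $x_u^s$ and $y_u^s$, and the bigon between them, to the edge $s$ of $T_u$. Every edge loop in $K$ lifts to $C$ after at most two turns. Since $b_1(X)=6$, this identifies $H^1(K,\R)$ with $H^1(X,\R)$. From now on all chain complexes have coefficients in $\F_2[H]$. We call a complex \emph{negligible} if it is acyclic and its degree function vanishes at $\alpha$. If two terms of a short exact sequence are negligible, so is the third.

The complex of $Y$ is negligible: the corresponding 3-manifolds fiber, and each of these ridges meets only one of $x_0^\pm$. By the Smith sequence
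$$0\longrightarrow C_*(Z,Y)\longrightarrow C_*(C)\longrightarrow C_*(Z)\longrightarrow0$$
it suffices to show that $C_*(Z)$ is negligible. We treat the image and the kernel of $\pi_*$ separately, after describing the cells above a given cell.

A cell $\kappa$ of $K$ determines a clique $\theta\subset Q_0$, a subset $J\subset\{1,2,3\}$, and signs $s_u$ for $u\in J$. The cells of $Z$ above $\kappa$ correspond to the cliques obtained by adding to $\theta$ one or both of $x_u^{s_u},y_u^{s_u}$ for each $u\in J$. Those without a bigon are the vertices of a graph $\Gamma_\kappa$, and those with a bigon are its edges.

Write $u\to v$ if $u\neq v$ and $x_u^{s_u}$ is adjacent to $y_v^{s_v}$. Since $h_{uv}=-h_{vu}$, this is a tournament on $J$. It is a linear order, unless $|J|=3$ and the three signs have a common value $s$, in which case it is a cycle. There are three cases.
\begin{itemize}
\item If $|\theta|\leq1$ and the order is linear, a vertex of $\Gamma_\kappa$ uses the letter $x$ on an initial segment of $J$ and $y$ on the rest. These choices form a path, and $\theta$ selects a non-empty subpath.
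\item If $|\theta|\leq1$ and the order is cyclic, there are no edges and a vertex uses a single letter. Both letters are possible when $\theta\subset\{x_0^{-s},y_0^s\}$, and exactly one is possible otherwise.
\item If $|\theta|=2$, exactly one of $x_u^{s_u},y_u^{s_u}$ is adjacent to both facets in $\theta$. So $\Gamma_\kappa$ is a point or is empty.
\end{itemize}

The image $\pi(Z)$ is thus filtered by the cells of $G$, with a 3-torus above each vertex and edge, and a complex $B$ above each square. Here $B$ is the cube complex of the 3-manifold above a bad ridge of $Q_0$, divided by the free action of $\iota$. This quotient has the same ascending and descending links, so it fibers too. The class $\alpha$ vanishes on all these pieces. Therefore $C_*(\pi(Z))$ is negligible.

Filter the kernel $D$ of $\pi_*$ by the dimension of $\kappa$. The graded pieces are the reduced chain complexes of the non-empty graphs $\Gamma_\kappa$. They are exact unless $\Gamma_\kappa$ consists of two points. For $s=\pm$, let $Z^s\subset Z$ be the subcomplex formed by the cliques contained in
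$$\{x_0^{-s},y_0^s\}\cup\{x_u^s,y_u^s : u=1,2,3\},$$
and let $D^s$ be the kernel of $\pi_*$ on $C_*(Z^s)$. Each non-exact graded piece of $D$ occurs in exactly one of $D^+$ and $D^-$, and the other graded pieces of $D^\pm$ are exact. So $D^+\oplus D^-\to D$ is a quasi-isomorphism.

Both $Z^s$ and $\pi(Z^s)$ are products with the circle formed by the edges dual to $x_0^{-s}$ and $y_0^s$. This circle is non-trivial in $H$, so both are acyclic. They involve only one of $x_0^\pm$, so both are negligible. Hence $D$ is negligible.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{pair:lemma} there is a common finite cover $W$ of $X$ and $M_1$ on which $\alpha$ and some non-zero $\psi\in H^1(M_1,\R)$ have the same pull-back $\tilde\alpha$. Fibered classes pull back to fibered classes, and $\chi(F)$ is multiplied by the degree.

By Theorem \ref{main:teo}, the class $\psi$ is a limit of rational multiples of fibered classes, and the formula for $\chi(F)$ gives $N_W(\tilde\alpha)>0$. If $\alpha$ were in the closure of $U(X)$, the same argument would give
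$$N_W(\tilde\alpha)=\deg(W\to X)\cdot N_X(\alpha)=0$$
by Proposition \ref{zero:prop}. So $U(X)$ is not dense. It is not empty, by Lemma \ref{linear:lemma} and because $X$ fibers. This proves Theorem \ref{nondense:teo}.

\section{Further research}\label{further:section}
One would most like to know whether hyperbolic manifolds fiber in every odd dimension, and we have not been able to decide this. The lattice $E_8$ gives a periodic right-angled polyhedron in $\Hy^9$ exactly as in Section \ref{manifolds:section}. That polyhedron has finite vertices, where every linear height function is critical, so the argument of Section \ref{fibrations:section} does not apply.

\begin{quest}
Does some hyperbolic 9-manifold obtained from $E_8$ fiber?
\end{quest}

We have also left the set $U(X)$ undetermined, and we do not know whether $U$ is always the cone over some open facets of a polytope. The proof of Theorem \ref{nondense:teo} needs an involution that acts trivially on $H^1$, so it says nothing on the following.

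\begin{quest}
Is $U(M^5)$ dense in $H^1(M^5,\R)=\R^{24}$, for the manifold $M^5$ of \cite{IMM}?
\end{quest}

\end{document}
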